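\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Elementary Solution of the Six-Vertex Model]
{An Elementary Solution of the Six-Vertex Model with Domain Wall Boundary
Conditions in the Disordered Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zinn-Justin conjectured that the partition function of the six-vertex model with
domain wall boundary conditions behaves in the disordered phase as
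$CN^\kappa e^{N^2f}$. Bleher and Fokin proved this, with a power error term, and
found $\kappa$, by the nonlinear steepest descent method for a Riemann-Hilbert
problem. We give a short elementary proof of their theorem in the whole phase.
The weight behind the Izergin-Korepin determinant is a Meixner-Pollaczek weight
times a factor which tends to $1$ exponentially. This leads to a linear equation
with a contraction, whose approximate solution is explicit, and $\kappa$ is read
off from Stirling's formula. As a supplement, we derive from the same equation the
oscillating expansion of the recurrent coefficients, with a correction to its
amplitudes.
\end{abstract}

\maketitle

\section{Introduction}

A configuration of the six-vertex model is a choice of an arrow on every edge of a
square lattice such that each vertex has two incoming and two outgoing arrows. We
take the lattice with $N\times N$ vertices and impose the domain wall boundary
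conditions (DWBC): the external vertical arrows are directed towards the lattice,
and the external horizontal arrows away from it. The six admissible vertices form
three pairs under the reversal of all arrows. The pair in which the two horizontal
arrows are opposite has weight $c$, and the other two pairs have weights $a$ and $b$.
The partition function is
\begin{equation}
Z_N=\sum_{\text{configurations}}a^{n_a}b^{n_b}c^{n_c},
\end{equation}
where $n_a,n_b,n_c$ count the vertices of each weight. The disordered phase is the
region $|a^2+b^2-c^2|<2ab$. Up to a common factor, the weights in it are
\begin{equation}\label{par}
a=\sin(\ga-t),\quad b=\sin(\ga+t),\quad c=\sin 2\ga,\qquad |t|<\ga<\frac{\pi}{2}\,.
\end{equation}

The DWBC go back to Korepin \cite{Kor}. Izergin \cite{Ize} solved the model for
finite $N$; see \cite{ICK} for a detailed proof. His formula is
\begin{equation}\label{IK}
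Z_N=\frac{(ab)^{N^2}\tau_N}{\prod_{n=0}^{N-1}(n!)^2}\,,\qquad
\tau_N=\det\left(\frac{d^{j+k}}{dt^{j+k}}\,\frac{c}{ab}\right)_{0\le j,k\le N-1}.
\end{equation}
Following Zinn-Justin \cite{Z}, write
\begin{equation}
\frac{c}{ab}=\int_{\R}e^{t\la}m(\la)\,d\la,\qquad
m(\la)=\frac{\sinh\frac{\la}{2}(\pi-2\ga)}{\sinh\frac{\la}{2}\pi}\,.
\end{equation}
Then $\tau_N$ is the Gram determinant of $1,\la,\dots,\la^{N-1}$ with the weight
$e^{t\la}m(\la)$. If $P_n$ are the monic orthogonal polynomials for this weight, then
\begin{equation}\label{tau}
\tau_N=\prod_{n=0}^{N-1}h_n,\qquad h_n=\int_\R P_n(\la)^2e^{t\la}m(\la)\,d\la .
\end{equation}
Set
\begin{equation}\label{not}
\theta=\frac{\pi t}{2\ga}\,,\qquad G=\frac{\pi}{2\ga\cos\theta}\,,\qquad
A=\frac{\pi}{2\ga}\,,\qquad B=A-1,
\end{equation}
so that $|\theta|<\frac\pi2$ and $B>0$, and set
\begin{equation}\label{kap}
\kappa=\frac1{12}-\frac{1}{6AB}=\frac1{12}-\frac{2\ga^2}{3\pi(\pi-2\ga)}\,,\qquad
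\ep=\min\left\{\frac12,\frac{2\ga}{\pi}\right\}.
\end{equation}
The constants in all our $O$-estimates are uniform on compact subsets of the domain
$|t|<\ga<\frac\pi2$. Our basic result concerns the norms $h_n$.

\begin{theo}\label{T:h}
As $n\to\infty$,
\begin{equation}
h_n=(n!)^2G^{2n+1}\left(1+\frac{\kappa}{n}+O(n^{-1-\ep})\right).
\end{equation}
\end{theo}

{\bf The conjecture of Zinn-Justin.} The free energy of the model was derived in
\cite{KZ} and \cite{Z}, and the power-like correction to it was conjectured in
\cite{Z}. The conjecture was proved, with the value of the exponent, by Bleher and
Fokin \cite{BF}. Their theorem follows from Theorem \ref{T:h} by taking a product.

\begin{theo}\label{T:Z}
For all $|t|<\ga<\frac{\pi}{2}$ there is a constant $C>0$ such that, as $N\to\infty$,
\begin{equation}
Z_N=CN^\kappa e^{N^2f}\left(1+O(N^{-\ep})\right),\qquad
f=\ln\frac{\pi[\cos 2t-\cos 2\ga]}{4\ga\cos\frac{\pi t}{2\ga}}\,,
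\end{equation}
where $\kappa$ and $\ep$ are given in \eqref{kap}.
\end{theo}

The proof in \cite{BF} (see also the book \cite{BL2}) applies the Deift-Zhou method
to an $N$-dependent potential whose singularities accumulate at the origin. It needs
an expansion of the equilibrium measure, lenses which shrink towards the origin, Airy
parametrices, and several orders of perturbation theory, since $\kappa$ is extracted
from the term of relative order $n^{-2}$ in the recurrent coefficients
$R_n=h_n/h_{n-1}$.

None of this is needed here. We express $h_n/[(n!)^2G^{2n+1}]-1$ exactly as $1/n$
times an integral of the solution of a linear equation. Hence it is enough to solve
the equation to leading order, and this can be done by a one-line formula. Apart from
\eqref{IK}--\eqref{tau}, we use only the explicit formulae for the Meixner-Pollaczek
polynomials, the Christoffel-Darboux formula, standard properties of the Gamma
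function, and the theorems of Cauchy and Plancherel.

{\bf Related work.} Slavnov \cite{Sla} and Colomo and Pronko \cite{CP1} wrote $Z_N$ as
a Fredholm determinant. The kernel in \cite{CP1} is built of Meixner-Pollaczek
polynomials, as ours is, but it comes from a different splitting of the weight. Bleher
and Liechty \cite{BL1} solved the ferroelectric phase by comparing $h_n$ with the norms
of the Meixner polynomials. For $a,b\le c$, Liao and Zhang \cite{LZ} recently compared
the weight with a solvable reference weight to find the leading asymptotics of ratios
of partition functions. The idea of such a comparison is therefore not new; the point
of the present paper is that it yields the term $\kappa/n$ with little work. Our
approximate solution is the classical Wiener-Hopf ansatz from the theory of
Szeg\H o-Kac limit theorems, in the form suited to integrable kernels, cf.\
\cite{Kac}, \cite{IIKS}, \cite{Dei}. Proposition \ref{P:E} below is a uniform version
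of Darboux's method \cite[\S8.4]{Sze}.

{\bf The recurrent coefficients.} The expansion of $R_n$ plays no role in our proof of
Theorem \ref{T:Z}. Since it is of independent interest, we show that it also follows
from our equation. Put $\om=\pi+2\theta$, $R=\left(\frac{\pi}{2\cos\theta}\right)^2$,
and for $j\ge1$ put $\kappa_j=1+\frac{2j}{B}$,
\begin{align}
d_j&=\frac{\sin\frac{\pi j}{B}}{\pi A}\left[\frac{\Ga(1+\frac{Aj}{B})}{j!}\right]^2
\left(\frac{B^B}{2A^A\cos\theta}\right)^{2j/B},\label{dj}\\
c_j&=\frac{\pi^2}{\cos\theta}\sum_{k\ \mathrm{odd}}\;
\sum_{\substack{j_1+\dots+j_k=j\\ j_1,\dots,j_k\ge1}}
\frac{B^{k-1}d_{j_1}\cdots d_{j_k}}{(j_1+j_2)(j_2+j_3)\cdots(j_{k-1}+j_k)}\,,\label{cj}
\end{align}
where the inner sum for $k=1$ is $d_j$.

\begin{theo}\label{T:R}
Let $J\ge0$ be such that $\kappa_{J+1}>2$, and let $\ep'=\min\{\ep,\kappa_{J+1}-2\}$.
As $n\to\infty$,
\begin{equation}\label{Rn}
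R_n=\frac{n^2}{\ga^2}\left[R+\cos(n\om)\sum_{j=1}^Jc_jn^{-\kappa_j}-\kappa Rn^{-2}
+O(n^{-2-\ep'})\right].
\end{equation}
\end{theo}

By the Toda equation, $\partial_t^2\ln\tau_N=R_N$, this is also an expansion of the
second derivative of the free energy. We test it against the exact results of
\cite{CP2}.

{\bf The free fermion line, $\ga=\frac\pi4$.} Here $\kappa=c_j=f=0$, in agreement with
$Z_N=1$ and $R_n=4n^2/\cos^22t$.

{\bf The ice point, $\ga=\frac\pi3$, $t=0$.} Here $\kappa=-\frac5{36}$ and $c_j=0$, in
agreement with $R_n=\frac{n^2(9n^2-1)}{4n^2-1}=\frac{9n^2}{4}+\frac5{16}+O(n^{-2})$.

{\bf The 3-enumeration point, $\ga=\frac\pi6$, $t=0$.} Here $\kappa=\frac1{18}$,
$\kappa_1=2$, and $c_1=\frac{\pi^2}{72}$, in agreement with
$R_n=9n^2+\frac{(-1)^n-1}{2}$.

{\bf Remark.} Formula \eqref{Rn} is Theorem 1.1 of the 2005 arXiv version of
\cite{BF}, except for the values of $c_j$. By Binet's formula for $\ln\Ga$, the value
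printed there equals the term $k=1$ of \eqref{cj} once the sign of the integral in the
function $\varphi$ of that theorem is reversed. (The printed sign would give
$c_1=\frac{1}{2e^2}$ at the 3-enumeration point.) The terms with $k\ge3$ are absent
there; they affect the range $\kappa_j\le2$ only when $\ga\le\frac{\pi}{14}$. Neither
point matters for the derivation of Theorem \ref{T:Z} in \cite{BF}.

The paper is arranged as follows.
\begin{itemize}
\item In Section \ref{S:w} we separate a Meixner-Pollaczek weight from
$e^{t\la}m(\la)$ and factorize what remains.
\item In Section \ref{S:MP} we find the leading asymptotics of the Meixner-Pollaczek
polynomials.
\item In Section \ref{S:eq} we derive and solve the linear equation, and in Section
\ref{S:pf} we deduce Theorems \ref{T:h} and \ref{T:Z}.
\item Section \ref{S:R} and the Appendix are the supplement. They prove Theorem
\ref{T:R} and are not used elsewhere.
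\end{itemize}

\section{Rescaling and Factorization of the Weight}\label{S:w}

Integrals without limits are over $\R$, and $\|\cdot\|_2$ is the norm in $L^2(\R)$. We
denote by $H^2_\pm\subset L^2(\R)$ the Hardy spaces of the upper and lower half-planes,
spanned by the exponentials $e^{\pm iux}$, $u>0$. The orthogonal projections onto them
are
\begin{equation}\label{Pi}
\Pi_\pm g(x)=\frac{g(x)}2\mp\frac1{2\pi i}\,P.V.\int\frac{g(y)\,dy}{x-y}\,.
\end{equation}

The substitution $\la=\pi x/\ga$ gives
\begin{equation}\label{resc}
e^{t\la}m(\la)\,d\la=G\,\sg(x)w(x)\,dx,\qquad
w(x)=\frac{\cos\theta\;e^{2\theta x}}{\cosh\pi x}\,,
\end{equation}
where
\begin{equation}
\sg(x)=\frac{2\cosh\pi x\,\sinh\pi Bx}{\sinh\pi Ax}=1+v(x),\qquad
v(x)=\frac{\sinh\pi(A-2)x}{\sinh\pi Ax}\,.
\end{equation}
Since $|A-2|<A$, the function $v$ decays exponentially as $\Re x\to\pm\infty$, and
\begin{equation}\label{v}
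\|v\|_\infty\equiv\sup_{x\in\R}|v(x)|=\frac{|A-2|}{A}<1.
\end{equation}
Put $\de=\frac{1}{2A}=\frac\ga\pi<\frac12$. Then $v$ is analytic in the strip
$|\Im x|\le\de$.

{\bf Factorization of $\sg$.} Define
\begin{equation}\label{s+}
\sg_+(x)=\sqrt{\frac{2\pi B}{A}}\left(\frac{B^B}{A^A}\right)^{\eta}
\frac{\Ga(1+A\eta)}{\Ga(1+B\eta)\,\Ga(\frac12+\eta)}\,,\qquad \eta=-ix,
\end{equation}
and $\sg_-(x)=\sg_+(-x)$. The reflection formula for $\Ga$ shows that
$\sg=\sg_+\sg_-$. On the real line $\sg_-=\overline{\sg_+}$. The function $\sg_\pm$ is
analytic and has no zeros in the half-plane $\pm\Im x\ge-\de$. By Stirling's formula,
\begin{align*}
\Ga(1+\eta)&=\sqrt{2\pi\eta}\,(\eta/e)^\eta\left(1+\tfrac1{12\eta}+O(\eta^{-2})\right),\\
\Ga(\tfrac12+\eta)&=\sqrt{2\pi}\,(\eta/e)^\eta\left(1-\tfrac1{24\eta}+O(\eta^{-2})\right).
\end{align*}
Since $\frac1{12A}-\frac1{12B}+\frac1{24}=\frac\kappa2$, we obtain that
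\begin{equation}\label{St}
\sg_\pm(x)=1\pm\frac{i\kappa}{2x}+O(x^{-2}),\qquad x\to\infty,\quad\pm\Im x\ge-\de.
\end{equation}

\begin{lem}\label{L:q}
The function $q=v/\sg_-$ is analytic and exponentially decaying in the strip
$|\Im x|\le\de$, and
\begin{equation}\label{q}
\Pi_-q=1-\frac1{\sg_-}\,,\qquad \int q\,dx=\pi\kappa.
\end{equation}
\end{lem}

{\it Proof.} The first assertion holds for $v$, and $1/\sg_-$ is analytic and bounded
in the strip. Next,
\[
q=(\sg_+-1)+\left(1-\frac{1}{\sg_-}\right),
\]
and by \eqref{St} the two terms belong to $H^2_+$ and $H^2_-$, respectively. Integrate
them over $[-L,L]$, and deform this interval into the upper semicircle for the first
term and into the lower one for the second. By \eqref{St}, each integral tends to
$\pi\kappa/2$ as $L\to\infty$. \qed

\section{Meixner-Pollaczek Polynomials}\label{S:MP}

Put $\xi=ie^{i\theta}=e^{i\om/2}$ and $s=\frac12+ix$. The orthonormal polynomials for
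the weight $w$ are the Meixner-Pollaczek polynomials $p_n(x)=P_n^{(1/2)}(x;\om/2)$.
They satisfy
\begin{equation}\label{gen}
\sum_{n=0}^\infty p_n(x)z^n=(1-\xi z)^{s-1}(1-\bar\xi z)^{-s},\qquad
p_n(x)=\frac{(2\cos\theta)^n}{n!}\,x^n+\dots,
\end{equation}
see \cite[\S9.7]{KLS}. Let $\psi_n=p_n\sqrt w$, and for $n\ge1$ let
\begin{equation}\label{E}
E_n=\frac{e^{-i\theta}}{\cos\theta}\sqrt{\frac{\pi n}{2}}\,(\psi_n-\xi\psi_{n-1}).
\end{equation}
Conversely,
\begin{equation}\label{psi}
\psi_n=\frac{E_n+\bar E_n}{\sqrt{2\pi n}}\,,\qquad
\psi_{n-1}=\frac{\xi E_n+\bar\xi\bar E_n}{\sqrt{2\pi n}}\,.
\end{equation}
Let $K_n$ be the orthogonal projection in $L^2(\R)$ onto the span of
$\psi_0,\dots,\psi_{n-1}$. By the Christoffel-Darboux formula, its kernel is
\[
\frac{n}{2\cos\theta}\,\frac{\psi_n(x)\psi_{n-1}(y)-\psi_{n-1}(x)\psi_n(y)}{x-y}
=\frac{E_n(x)\bar E_n(y)-\bar E_n(x)E_n(y)}{2\pi i(x-y)}\,.
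\]
In view of \eqref{Pi}, this means that
\begin{equation}\label{CD}
K_ng=E_n\,\Pi_-(\bar E_ng)-\bar E_n\,\Pi_-(E_ng).
\end{equation}
We approximate $E_n$ by the following function of modulus one:
\begin{equation}\label{U}
U_n(x)=e^{-i\theta/2}\,\xi^{-n}(2n\cos\theta)^{ix}\,\frac{|\Ga(s)|}{\Ga(s)}\,,
\qquad x\in\R.
\end{equation}

\begin{prop}\label{P:E}
Uniformly in $x\in\R$ and $n\ge1$,
\begin{equation}\label{EU}
E_n(x)=U_n(x)+O\left((1+x^2)\,n^{-1/2}\right).
\end{equation}
\end{prop}

{\it Proof.} The map
\[
y=e^{-i\theta}\,\frac{1-\xi z}{1-\bar\xi z}=\frac{2\cos\theta}{1-\bar\xi z}-e^{i\theta}
\]
takes the unit disk onto the half-plane $\Re y>0$. By \eqref{gen}, the generating
function of $p_n-\xi p_{n-1}$ is $e^{i\theta s}y^s$. Also
$\sqrt w=\sqrt{\cos\theta/\pi}\;e^{\theta x}|\Ga(s)|$. Hence
\begin{equation}\label{E1}
E_n=e^{-i\theta/2}\,|\Ga(s)|\sqrt{\frac{n}{2\cos\theta}}\;[z^n]\,y^s,
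\end{equation}
where $[z^n]$ denotes the Taylor coefficient. Split $y^s=(y+e^{i\theta})^s+D(y)$.

The first term is $(2\cos\theta)^s(1-\bar\xi z)^{-s}$. By the binomial series, its
contribution to \eqref{E1} is $U_n$ times
\[
\frac{\Ga(n+s)}{\Ga(n)\,n^s}=\frac{n^n}{\Ga(n)}\int_0^\infty u^s\,u^{n-1}e^{-nu}du .
\]
This is the average of $u^s$ over a distribution with mean $1$ and variance $1/n$. As
$|u^s-1|\le2|s|\,|\sqrt u-1|\le2|s|\,|u-1|$, it differs from $1$ by at most
$2|s|n^{-1/2}$.

Consider now $D$. For $\Re y\ge0$ we have $|y^{ix}|\le e^{\pi|x|/2}$ and
$|y+e^{i\theta}|\ge\cos\theta$. Therefore
\[
D'(y)=s\left[y^{s-1}-(y+e^{i\theta})^{s-1}\right]
=O\left(|s|^2e^{\pi|x|/2}\min\{|y|^{-1/2},|y|^{-3/2}\}\right),
\]
where for $|y|\ge2$ we write the bracket as an integral of the derivative of $y^{s-1}$.
In particular, $dD/dz=O(|z-\xi^{\pm1}|^{-1/2})$ near its two singular points
$\xi^{\pm1}$, so Cauchy's formula may be used on the unit circle. It gives
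\[
\big|[z^n]D\big|=\frac{1}{2\pi n}\left|\oint_{|z|=1}z^{-n}\,dD\right|
\le\frac1{2\pi n}\int_{i\R}|D'(y)|\,|dy|=O\left(\frac{|s|^2e^{\pi|x|/2}}{n}\right).
\]
Since $|\Ga(s)|\le\sqrt{2\pi}\,e^{-\pi|x|/2}$, the contribution of $D$ to \eqref{E1}
is $O(|s|^2n^{-1/2})$. \qed

\medskip
The function $U_n$ oscillates with a frequency of order $\ln n$. The next lemma turns
this into power decay.

\begin{lem}\label{L:osc}
Let $F$ be independent of $n$, analytic and exponentially decaying in the strip
$0\le\Im x\le\de$. Then, uniformly in $u\ge0$,
\begin{equation}\label{osc}
\int FU_n^2\,e^{iux}dx=O(n^{-2\de}e^{-\de u}).
\end{equation}
Consequently, $\int FU_n^2\,dx=O(n^{-\ep})$ and $\|\Pi_-(FU_n^2)\|_2=O(n^{-\ep})$.
\end{lem}

{\it Proof.} The function
\begin{equation}\label{U2}
U_n^2=e^{-i\theta-in\om}(2n\cos\theta)^{2ix}\,\frac{\Ga(\frac12-ix)}{\Ga(\frac12+ix)}
\end{equation}
is analytic in the upper half-plane. By Stirling's formula, the ratio of the Gamma
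functions grows at most polynomially in every horizontal strip there. Moving the line
of integration to $\Im x=\de$, we get \eqref{osc}. Since $\ep\le2\de$, the last two
estimates follow by setting $u=0$ and by the Plancherel theorem. \qed

\section{Linear Equation for the Orthogonal Polynomials}\label{S:eq}

From now on we write $K,E,U$ for $K_n,E_n,U_n$. Put
\begin{equation}
\chi_n(x)=\frac{P_n(\pi x/\ga)\sqrt{w(x)}}{n!\,G^n}\,,\qquad
H_n=\frac{h_n}{(n!)^2G^{2n+1}}\,.
\end{equation}
By \eqref{resc}, $H_n=\int\sg\chi_n^2\,dx$. By \eqref{gen}, the polynomials
$\chi_n/\sqrt w$ and $p_n$ have the same leading coefficient, so
$K\chi_n=\chi_n-\psi_n$. The orthogonality of $P_n$ to lower powers says that
$K(\sg\chi_n)=0$. Since $\sg=1+v$, these two relations give
\begin{equation}\label{chi}
(I+Kv)\chi_n=\psi_n,\qquad
H_n=\int\sg\chi_n\psi_n\,dx=1+\int v\chi_n\psi_n\,dx,
\end{equation}
where $v$ acts by multiplication.

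If $\ga=\frac\pi4$, then $v=0$, $H_n=1$, and all three theorems are trivial. Otherwise
$v$ has no real zeros, and we consider \eqref{chi} in the Hilbert space with the norm
\[
\|g\|_v^2=\int|g|^2|v|\,dx.
\]
As $K$ is an orthogonal projection in $L^2(\R)$,
\[
\|Kvg\|_v\le\|v\|_\infty^{1/2}\|vg\|_2\le\|v\|_\infty\|g\|_v.
\]
By \eqref{v}, the operator $I+Kv$ is invertible, and the norm of its inverse is at most
$(1-\|v\|_\infty)^{-1}$ for all $n$. Define
\begin{equation}
\Phi=(I+Kv)^{-1}E,\qquad X_n=\Re\int v\bar E\Phi\,dx,\qquad Y_n=\int vE\Phi\,dx.
\end{equation}
The operator $Kv$ is real, so \eqref{psi} and \eqref{chi} show that
$\chi_n=(\Phi+\bar\Phi)/\sqrt{2\pi n}$. We arrive at the exact formula
\begin{equation}\label{H}
H_n=1+\frac{X_n+\Re Y_n}{\pi n}\,.
\end{equation}

\begin{prop}\label{P:Phi}
As $n\to\infty$,
\begin{equation}\label{Phi}
\left\|\Phi-\frac{E}{\sg_-}\right\|_v=O(n^{-\ep}).
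\end{equation}
\end{prop}

{\it Proof.} We substitute $E/\sg_-$ into the equation. By \eqref{CD} and the first
formula in \eqref{q},
\begin{equation}\label{key}
\begin{aligned}
(I+Kv)\frac{E}{\sg_-}-E&=-E\,\Pi_-q+E\,\Pi_-(q|E|^2)-\bar E\,\Pi_-(qE^2)\\
&=E\,\Pi_-\big(q(|E|^2-1)\big)-\bar E\,\Pi_-(qE^2).
\end{aligned}
\end{equation}
By Proposition \ref{P:E} and the exponential decay of $q$, the functions
\begin{equation}\label{sm}
q(|E|^2-1)\quad\text{and}\quad q(E^2-U^2)\quad\text{are $O(n^{-1/2})$ in $L^1$ and in $L^2$.}
\end{equation}
Together with Lemma \ref{L:osc} for $F=q$, this shows that both projections in the last
line of \eqref{key} are $O(n^{-\ep})$ in $L^2$. By Proposition \ref{P:E} again,
$|v|^{1/2}E$ is bounded uniformly in $n$ and $x$. Hence \eqref{key} is $O(n^{-\ep})$ in
the norm $\|\cdot\|_v$, and it remains to apply $(I+Kv)^{-1}$. \qed

\section{Proof of Theorems \ref{T:h} and \ref{T:Z}}\label{S:pf}

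{\bf Proof of Theorem \ref{T:h}.} Since $\|E\|_v=O(1)$, Proposition \ref{P:Phi} allows
us to replace $v\Phi$ by $qE$ in $X_n$ and $Y_n$, with an error $O(n^{-\ep})$. By
\eqref{sm} and Lemmas \ref{L:q} and \ref{L:osc},
\begin{equation}\label{XY}
\begin{aligned}
X_n&=\Re\int q\,dx+O(n^{-\ep})=\pi\kappa+O(n^{-\ep}),\\
Y_n&=\int qU^2dx+O(n^{-\ep})=O(n^{-\ep}).
\end{aligned}
\end{equation}
Now \eqref{H} gives $H_n=1+\kappa/n+O(n^{-1-\ep})$, which is the assertion. \qed

\medskip
{\bf Proof of Theorem \ref{T:Z}.} We have $e^f=abG$. Hence, by \eqref{IK} and
\eqref{tau},
\[
Z_N=e^{N^2f}\prod_{n=0}^{N-1}H_n .
\]
Here $H_n=\int\sg\chi_n^2\,dx\ge1-\|v\|_\infty>0$, and
$\ln H_n=\kappa/n+O(n^{-1-\ep})$ by Theorem \ref{T:h}. Therefore
\[
\sum_{n=0}^{N-1}\ln H_n=\kappa\ln N+\ln C+O(N^{-\ep})
\]
with some $C>0$, and the theorem follows. \qed

\section{Large $n$ Asymptotics of the Recurrent Coefficients}\label{S:R}

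In this supplement we prove Theorem \ref{T:R}. The function $\chi_{n-1}$ lies in the
range of $K=K_n$, so
\[
(I+Kv)\chi_{n-1}=K(\sg\chi_{n-1})=H_{n-1}\psi_{n-1}.
\]
By \eqref{psi}, $\chi_{n-1}=H_{n-1}(\xi\Phi+\bar\xi\bar\Phi)/\sqrt{2\pi n}$. Inserting
this into $H_{n-1}=1+\int v\chi_{n-1}\psi_{n-1}\,dx$, we find that
\[
\frac1{H_{n-1}}=1-\frac{X_n+\Re(\xi^2Y_n)}{\pi n}\,.
\]
Multiply by \eqref{H}, and use \eqref{XY} and $1-\xi^2=2e^{i\theta}\cos\theta$. The
result is
\begin{equation}\label{ratio}
\frac{\ga^2R_n}{n^2R}=\frac{H_n}{H_{n-1}}
=1+\frac{2\cos\theta}{\pi n}\Re(e^{i\theta}Y_n)-\frac{\kappa^2}{n^2}+O(n^{-2-\ep}).
\end{equation}
Thus we need $Y_n$ up to $O(n^{-1-\ep'})$. We first compute it with $E$ replaced by $U$.

{\bf Solution of the model equation.} Let
\[
K^0=U\Pi_-\bar U-\bar U\Pi_-U=I-U\Pi_+\bar U-\bar U\Pi_-U,
\]
and let
\[
r=\sg_+qU^2,\qquad \rho(u)=\frac1{2\pi}\int r(x)e^{iux}dx .
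\]
Consider the following system, of a type familiar in scattering theory (cf.\
\cite{GC}):
\begin{equation}\label{ab}
\al=1+\Pi_+(\bar r\be),\qquad \be=\Pi_-(r\al).
\end{equation}
With $\al=1+\int_0^\infty\hat\al(u)e^{iux}du$ and
$\be=\int_0^\infty\hat\be(u)e^{-iux}du$, it becomes $\hat\al=S^*\hat\be$,
$\hat\be=\rho+S\hat\al$, where $S$ is the operator on $L^2(0,\infty)$ with the kernel
$\rho(u+u')$. By Lemma \ref{L:osc}, $\rho(u)=O(n^{-2\de}e^{-\de u})$. So for large $n$
the system is solved by iteration, and $\|\al-1\|_2+\|\be\|_2=O(n^{-\ep})$. Put
\begin{equation}\label{Phi0}
\Phi^0=\frac{U\al}{\sg_-}+\frac{\bar U\be}{\sg_+}\,,\qquad\text{so that}\quad
\left\|\Phi^0-\frac{U}{\sg_-}\right\|_v=O(n^{-\ep}).
\end{equation}
Since $v=\sg_+\sg_--1$, we have
\[
\bar Uv\Phi^0=(\sg_+\al-1)+\left(1-\frac{\al-\bar r\be}{\sg_-}\right),\qquad
Uv\Phi^0=\frac{r\al-\be}{\sg_+}+\sg_-\be .
\]
By \eqref{ab}, in both formulae the first term is in $H^2_+$ and the second is in
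$H^2_-$. Hence
\[
(I+K^0v)\Phi^0=\sg\Phi^0-U(\sg_+\al-1)-\bar U\sg_-\be=U.
\]
Moreover,
\[
Uv\Phi^0-r\al=(r\al-\be)\left(\frac1{\sg_+}-1\right)+(\sg_--1)\be,
\]
and the product of two functions from the same Hardy space has zero integral. Therefore
\begin{equation}\label{Y0}
Y_n^0\equiv\int vU\Phi^0dx=\int r\al\,dx=2\pi\sum_{k\ \mathrm{odd}}I_k,
\end{equation}
where $I_1=\rho(0)$ and, for $k\ge3$,
\[
I_k=\int_{(0,\infty)^{k-1}}\rho(u_1)\,\overline{\rho(u_1+u_2)}\,\rho(u_2+u_3)\cdots
\overline{\rho(u_{k-2}+u_{k-1})}\,\rho(u_{k-1})\,du .
\]
Note that $|I_k|\le(C_0n^{-2\de})^k$, with $C_0$ independent of $n$ and $k$.

{\bf Evaluation of $Y_n^0$.} The function $r=\sg_+^2U^2v/\sg$ decays exponentially in
every horizontal strip of the upper half-plane. It is the difference of $\sg_+^2U^2$,
which is analytic there, and of
\[
\frac{\sg_+^2U^2}{\sg}=e^{-i\theta-in\om}\,\frac BA
\left[\frac{\Ga(1+A\eta)}{\Ga(1+B\eta)}\right]^2
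\left(\frac{B^B}{2nA^A\cos\theta}\right)^{2\eta}\frac{\sin\pi A\eta}{\sin\pi B\eta}\,,
\qquad\eta=-ix,
\]
see \eqref{s+} and \eqref{U2}. The latter has at most simple poles, at $\eta=j/B$,
$j\ge1$. Move the line of integration in $\rho$ to $\Im x=(J+\frac32)/B$. The residues
give, for $u\ge0$,
\[
\rho(u)=e^{-i\theta-in\om}\sum_{j=1}^Jd_j\,(n^2e^u)^{-j/B}
+O\left((n^2e^u)^{-(J+1)/B}\right),
\]
with $d_j$ as in \eqref{dj}. In \eqref{Y0} the terms with $k>(J+1)/(B\de)$ add up to
$O(n^{-2(J+1)/B})$. In the remaining terms we substitute the last formula and integrate
the exponentials. By \eqref{cj}, this yields
\begin{equation}\label{Y0as}
\frac{2\cos\theta}{\pi n}\Re(e^{i\theta}Y^0_n)
=\frac{\cos(n\om)}{R}\sum_{j=1}^Jc_jn^{-\kappa_j}+O(n^{-\kappa_{J+1}}).
\end{equation}

{\bf Evaluation of $Y_n-Y_n^0$.} Write $O^*(n^{-p})$ for a quantity bounded by
$n^{-p}$ times a fixed polynomial in $|x|$, for all $x\in\R$ and $n\ge1$. We need one
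more term in \eqref{EU}; it is derived in Appendix \ref{App}.

\begin{prop}\label{P:E2}
There are polynomials $\mu_1(x),\mu_2(x)$, independent of $n$, such that
\begin{equation}\label{E2}
E=U+\frac{\mu_1U+\mu_2\bar U}{n}+O^*(n^{-3/2}).
\end{equation}
\end{prop}

The kernels of $K$ and $K^0$ are symmetric. Hence the equations for $\Phi$ and $\Phi^0$
imply that
\[
Y_n-Y_n^0=\int v(E-U)(\Phi+\Phi^0)\,dx-\int v\Phi^0\,(K-K^0)(v\Phi)\,dx .
\]
By \eqref{E2}, both $\|E-U\|_v$ and $\sup|v|^{1/2}|E-U|$ are $O(n^{-1})$. By
\eqref{CD}, so is the norm of the operator $(K-K^0)v$. Thus \eqref{Phi} and
\eqref{Phi0} allow us to replace $v\Phi$ and $v\Phi^0$ by $qU$, with an error
$O(n^{-1-\ep})$. After that we substitute \eqref{CD} and \eqref{E2}. Up to
$O(n^{-3/2})$, we get $n^{-1}$ times a finite sum of integrals
\[
\int q_1U^j\,dx,\qquad \int q_1U^j\,\Pi_-(q_2U^k)\,dx,\qquad j,k\in\{0,2\},
\]
where $q_1,q_2$ are products of $q$ with polynomials independent of $n$. The integrals
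without $U$ do not depend on $n$. The others are $O(n^{-\ep})$ by Lemma \ref{L:osc};
for $j=2$, $k=0$ one uses the identity
\[
\int q_1U^2\,\Pi_-q_2\,dx=\int q_1q_2U^2dx-\int q_2\,\Pi_-(q_1U^2)\,dx.
\]
Thus,
\begin{equation}\label{YY0}
Y_n=Y_n^0+\frac{\mathrm{const}}{n}+O(n^{-1-\ep}).
\end{equation}

{\bf Evaluation of $R_n$.} By \eqref{ratio}, \eqref{Y0as}, and \eqref{YY0}, there is a
constant $c'$ such that
\[
\frac{H_n}{H_{n-1}}=1+\frac{\cos(n\om)}{R}\sum_{j=1}^Jc_jn^{-\kappa_j}+\frac{c'}{n^2}
+O(n^{-2-\ep'}).
\]
To identify $c'$, take logarithms and sum over $n>N$. Since $0<\om<2\pi$, summation by
parts gives $\sum_{n>N}n^{-\kappa_j}\cos(n\om)=O(N^{-\kappa_j})$. As $\kappa_j>1$ and
$H_n\to1$, we obtain that $-\ln H_N=c'/N+o(1/N)$. By Theorem \ref{T:h}, $c'=-\kappa$.
In view of \eqref{ratio}, this proves Theorem \ref{T:R}. \qed

\appendix

\section{Proof of Proposition \ref{P:E2}}\label{App}

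The recurrent relation for the Meixner-Pollaczek polynomials \cite[\S9.7]{KLS} is
\[
(n+1)p_{n+1}=[2x\cos\theta-(2n+1)\sin\theta]\,p_n-np_{n-1}.
\]
By \eqref{E} and \eqref{psi}, it can be written as
\[
E_{n+1}=\bar\xi\left(1+\frac1n\right)^{-1/2}\left[E_n+\frac sn(E_n+\bar E_n)\right].
\]
Put $W_n=E_n\bar U_n$ and $V_n=\bar E_n\bar U_n/n$. Since
$\bar U_{n+1}=\xi(1+\frac1n)^{-ix}\bar U_n$, we have
\begin{align*}
W_{n+1}&=\left(1+\frac1n\right)^{-s}\left[\left(1+\frac sn\right)W_n+sV_n\right],\\
V_{n+1}&=\xi^2\left(1+\frac1n\right)^{-s-1}
\left[\left(1+\frac{\bar s}n\right)V_n+\frac{\bar s}{n^2}W_n\right].
\end{align*}
By Proposition \ref{P:E}, $W_n=1+O^*(n^{-1/2})$ and $V_n=\bar U_n^2/n+O^*(n^{-3/2})$.
Consider
\[
\tilde W_n=W_n+\frac{s}{1-\xi^2}\,V_n .
\]
In its increment the terms of order $1/n$ cancel, and Taylor's formula gives
\[
\tilde W_{n+1}-\tilde W_n=\frac{\nu_1W_n}{n^2}+\frac{\nu_2V_n}{n}+O^*(n^{-3})
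=\frac{\nu_1+\nu_2\bar U_n^2}{n^2}+O^*(n^{-5/2}),
\]
with some polynomials $\nu_1(x),\nu_2(x)$. Sum this from $n$ to $\infty$. We have
$\tilde W_n\to1$, and since $\xi^2\ne1$, summation by parts shows that
$\sum_{k\ge n}\xi^{2k}k^{-2-2ix}=O^*(n^{-2})$. Therefore
$\tilde W_n=1-\nu_1/n+O^*(n^{-3/2})$. Multiplying by $U_n$, we obtain \eqref{E2} with
$\mu_1=-\nu_1$ and $\mu_2=-s/(1-\xi^2)$. \qed

\end{document}
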